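\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\bk}{\mathbf k}
\newcommand{\F}{\mathcal F}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\begin{center}{\Large\bf The structure of simple nonlocal vertex algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a structure theorem for nonlocal vertex algebras (axiomatic
$G_1$-vertex algebras). A simple nonlocal vertex algebra of countable
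dimension has the form $(U\ot A)^G$, with $U$ a simple vertex superalgebra,
$A$ an associative superalgebra and $G$ an affine supergroup, if and only if
it has finite statistics. This is a condition on the representations of
symmetric groups generated by its correlation functions. The condition holds
for every nonlocal vertex operator algebra with a finite representation
theory, semisimple or not, and $U$ is then a $C_2$-cofinite vertex operator
superalgebra. For these algebras, therefore, associativity forces locality up
to a twist. The condition also holds for quantum vertex algebras with a central
conformal vector and finite-dimensional weight spaces, but not for all simple
nonlocal vertex operator algebras.
\end{abstract}

\section{Introduction}

Vertex algebras ([B], [FLM]) resemble commutative associative algebras, the
Jacobi identity being equivalent to weak associativity together with locality.
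In [Li3], Li dropped locality and obtained the analogues of noncommutative
algebras, under the name of axiomatic $G_1$-vertex algebras. Bakalov and Kac
[BK] independently studied the closely related field algebras. These objects
are now called nonlocal vertex algebras. They underlie quantum vertex algebras
([EK], [Li5]) and meromorphic open-string vertex algebras [H2], and new
examples continue to appear (cf.\ [Me]).

Three ways of making nonlocal vertex algebras from an ordinary vertex algebra
$U$ were given in [Li3]: matrix algebras, twists by a $2$-cocycle, and cross
products. All three, the last for a finite group, have the form
\begin{equation}\label{emain}
(U\ot A)^G,
\end{equation}
where $G$ acts on $U$ and on an associative algebra $A$. One takes for $A$ a
matrix algebra, a twisted group algebra and $\End\C[G]$, respectively. The
basic structural question is whether there is anything else. For
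finite-dimensional simple algebras the corresponding question is settled by
Wedderburn's theorem. We know of no such theorem for nonlocal vertex algebras,
even for those with a conformal vector and a semisimple representation theory.
It was shown in [BK] that a strengthened associativity axiom nearly implies
locality, but that axiom already excludes matrix algebras. When a large
rational vertex operator algebra is known to lie in the center, one can work
in its tensor category (cf.\ [HK]). However, the axioms provide no central
vectors beyond those generated by the conformal vector, and no relation
between $Y(u,z)Y(v,y)$ and $Y(v,y)Y(u,z)$.

In this paper we determine which simple nonlocal vertex algebras have the form
\eqref{emain}, allowing $U$, $A$ and $G$ to be super. Consider the correlation
functions in which a vector $a$ occurs $n$ times, and permute the $n$ points at
which it is inserted. We say that $a$ has {\em finite statistics} if some
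irreducible representation of some $S_n$ is never generated in this way.
Locality is the case of the sign representation of $S_2$. Our first main result
(Theorem \ref{tstructure}) is that {\em a simple nonlocal vertex algebra of
countable dimension has the form \eqref{emain} if and only if it has finite
statistics.}

Our second main result (Theorem \ref{tfinite}) needs no hypothesis on
statistics. Let $V$ be a simple nonlocal vertex operator algebra in the sense
of [Li3]. Assume that $V$ has finitely many irreducible modules, all ordinary,
and that finitely generated modules have finite length. For vertex operator
algebras of CFT type this is the module-theoretic form of $C_2$-cofiniteness.
{\em Then $V$ has the form \eqref{emain}, with $U$ a simple $C_2$-cofinite
vertex operator superalgebra.} So in rational and logarithmic chiral theory,
dropping locality produces only twisted forms of local theories.

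We also show that finite statistics holds for nonlocal vertex operator algebras
that are weak quantum vertex algebras, in particular for those satisfying the
Jacobi-like identity of [Li3] (Theorem \ref{tquantum}). Some hypothesis is
necessary: there is a simple nonlocal vertex operator algebra with
$V_{(0)}=\C\one$ which embeds in no $U\ot A$ (Theorem \ref{texample}).

Theorem \ref{tstructure} is modeled on the theorems of Doplicher and Roberts
[DR] and of Deligne [D1], but we have no tensor category to which these could
be applied. Instead we embed $V$ in a universal algebra by invariant theory, in
the spirit of Procesi [P]. The relevant group $GL(p|p)$ is not reductive, and
we replace averaging by the leading coefficient of the Weingarten function
[CS] at a pole. The supergroup $G$ is then found with a form of Cramer's rule,
an idea familiar from the theory of polynomial identities [Ra]. The proof of
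Theorem \ref{tfinite} compares the degrees of the representations of $S_n$ with
an exponential bound on the lengths of certain modules. That bound adapts
arguments of Nahm [N], Li [Li2] and Miyamoto [Mi] for ordinary vertex operator
algebras.

The sections are arranged as follows. In Section 2 we discuss correlation
functions and define finite statistics. In Section 3 we embed $V$ in a tensor
product, and in Section 4 we construct $G$ and prove the structure theorem.
Section 5 treats algebras with a finite representation theory. Section 6
contains the result on quantum vertex algebras and the example.

\section{Correlation functions and finite statistics}

In this section we fix terminology, define finite statistics, and construct
modules from correlation functions. We work over $\C$ and use the formal
calculus of [FLM] and [LL].

A {\em nonlocal vertex algebra} is a vector space $V$ with a vector $\one$ and
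a linear map $Y:V\to\Hom(V,V((x)))$, $Y(v,x)=\sum v_nx^{-n-1}$, such that
$Y(\one,x)=1$, $Y(v,x)\one\in v+xV[[x]]$, and for $u,w\in V$ there is
$l=l(u,w)\in\N$ with
\begin{equation}\label{eassoc}
(x+y)^lY(u,x+y)Y(v,y)w=(x+y)^lY(Y(u,x)v,y)w\quad\text{for all }v\in V.
\end{equation}
This is Definition 2.2 of [Li3]; note that $l$ does not depend on $v$. We
choose the function $l$ on $V\times V$ to be symmetric. A {\em module} is a
space $W$ with a linear map $Y:V\to\Hom(W,W((x)))$ satisfying $Y(\one,x)=1$
and \eqref{eassoc} for $w\in W$. No grading is assumed. The operator
$Dv=v_{-2}\one$ satisfies $[D,Y(v,x)]=Y(Dv,x)=\frac{d}{dx}Y(v,x)$ ([Li3],
Proposition 2.6). Ideals are two-sided, and $V\ne0$ is {\em simple} if its only
ideals are $0$ and $V$. A vector is {\em central} if its vertex operator is
local with all vertex operators.

A {\em nonlocal vertex operator algebra} ([Li3], Remark 3.12) has in addition a
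vector $\omega$ whose modes $L(m)=\omega_{m+1}$ satisfy the Virasoro relations,
$L(-1)=D$, and
\begin{equation}\label{evir}
[L(m),Y(v,x)]=\sum_{i\ge0}\binom{m+1}{i}x^{m+1-i}Y(L(i-1)v,x)\quad(m\in\Z).
\end{equation}
It is required to be a direct sum of finite-dimensional $L(0)$-eigenspaces
$V_{(n)}$, $n\in\Z$, which vanish for $n\ll0$. Thus $\omega$ is central. By
Proposition 4.3 and Lemma 2.1 of [Li3], \eqref{evir} holds on every module.

We use the sign rule for superspaces, in particular for the action of $S_n$ on
tensor powers. A symbol $\pm$ denotes the sign given by this rule. If $U$ is a
vertex superalgebra and $A$ a unital associative superalgebra, then $U\ot A$ is
a nonlocal vertex algebra with $Y(u\ot b,z)(u'\ot b')=\pm Y(u,z)u'\ot bb'$.

The following lemma makes Proposition 4.11 of [Li3] more precise.

\begin{lem}\label{lpoles}
Let $W$ be a $V$-module, $w\in W$, $v_1,\dots,v_n\in V$, and put
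$P(z)=\prod_{i<j}(z_i-z_j)^{l(v_i,v_j)}$. Then
$P(z)Y(v_1,z_1)\cdots Y(v_n,z_n)\one\in V[[z_1,\dots,z_n]]$, and
\begin{gather}
\prod_iz_i^{l(v_i,w)}\,P(z)Y(v_1,z_1)\cdots Y(v_n,z_n)w\in W[[z_1,\dots,z_n]],
\label{epoles}\\
\big(P(z)Y(v_1,z_1)\cdots Y(v_n,z_n)w\big)\big|_{z_i=y+x_i}
=Y\big(P(x)Y(v_1,x_1)\cdots Y(v_n,x_n)\one,y\big)w.\label{eblock}
\end{gather}
\end{lem}

\begin{proof}
Assume the first assertion for $n$; it holds for $n=1$. Put
$q=\prod_i(x_i+y)^{l(v_i,w)}$. Starting from $w=Y(\one,y)w$ and applying
\eqref{eassoc} $n$ times, we get
\[
qP(x)Y(v_1,x_1+y)\cdots Y(v_n,x_n+y)w
=qY\big(P(x)Y(v_1,x_1)\cdots Y(v_n,x_n)\one,y\big)w.
\]
The left side has no negative powers of $y$, and the right side has none of the
$x_i$. Setting $y=0$ gives \eqref{epoles}, and then canceling $q$ in
$W((y))[[x_1,\dots,x_n]]$ gives \eqref{eblock}. Now take $w=v_{n+1}$ in
\eqref{epoles}, replace $z_i$ by $z_i-z_{n+1}$ and apply $e^{z_{n+1}D}$. This
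gives the first assertion for $n+1$.
\end{proof}

Hence $Y(v_1,z_1)\cdots Y(v_n,z_n)\one$ is the expansion, in the domain
$|z_1|>\cdots>|z_n|$, of a unique {\em correlation function}
\[
[v_1(z_1)\cdots v_n(z_n)]\in P(z)^{-1}V[[z_1,\dots,z_n]].
\]
Using \eqref{eblock} in the middle of a product, after clearing denominators,
we obtain the {\em block rule}. Let $v_r,\dots,v_s$ be consecutive entries. Put
$z_i=y+x_i$ for $r\le i\le s$ and expand for small $x_i$ with
$|x_r|>\cdots>|x_s|$. Then the coefficient of $\prod x_i^{-m_i-1}$ is the
correlation function in which these entries are replaced by the single entry
$v(y)$, where $v=(v_r)_{m_r}\cdots(v_s)_{m_s}\one$.

For a partition $\lambda$ of $n$, let $\chi_\lambda$, $d_\lambda$ and
$\varepsilon_\lambda\in\C[S_n]$ be the corresponding irreducible character, its
degree and its central idempotent. The group $S_n$ acts on functions by
$(\sigma f)(z_1,\dots,z_n)=f(z_{\sigma(1)},\dots,z_{\sigma(n)})$.

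\begin{de}
A vector $a\in V$ has {\em finite statistics} if, for some $n$ and some
partition $\lambda$ of $n$, the idempotent $\varepsilon_\lambda$ acting on
$z_1,\dots,z_n$ annihilates every correlation function
\[
[\,\cdots a(z_1)\cdots a(z_2)\cdots\cdots a(z_n)\cdots].
\]
Here arbitrary further entries, at further points, may stand before, between
and after the $a(z_i)$. We say that $V$ has finite statistics if it is spanned
by such vectors.
\end{de}

A central vector has finite statistics, with $\lambda=(1,1)$. Since
$\sum d_\lambda^2=n!$ and $n$ has at most $2^n$ partitions, for any constants
$C,C'$ we have
\begin{equation}\label{egrowth}
d_\lambda>C'C^n\quad\text{for some $n$ and some partition $\lambda$ of $n$.}
\end{equation}

\begin{prop}\label{pconverse}
Every vector of $U\ot A$ has finite statistics.
\end{prop}

\begin{proof}
Let $a\in E\ot A$, with $E\subset U$ graded and finite-dimensional. Write all
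entries as sums of homogeneous tensors. By locality in $U$, a correlation
function as above is a sum of terms
$[e_1(z_1)\cdots e_n(z_n)u_1(y_1)\cdots]\ot b$ with $e_i\in E$. Each term lies
in a quotient of the $S_n$-module $E^{\ot n}$. It suffices to take
$d_\lambda>(\dim E)^n$.
\end{proof}

Next we pass from functions back to operators. Fix a set $\Sigma$, a symmetric
function $l:\Sigma\times\Sigma\to\N$ and a vector space $W$. Let $\mathcal N$
be the space of families $F=(F_{s_1\cdots s_n})$, indexed by the words in
$\Sigma$ including the empty word, such that for some $\gamma:\Sigma\to\N$
depending on $F$,
\begin{equation}\label{efamily}
F_{s_1\cdots s_n}\in\prod_iz_i^{-\gamma(s_i)}\prod_{i<j}(z_i-z_j)^{-l(s_i,s_j)}
\,W[[z_1,\dots,z_n]].
\end{equation}
For $s\in\Sigma$, let $(s(z)F)_{s_1\cdots s_n}$ be the Laurent expansion of
$F_{s_1\cdots s_ns}(z_1,\dots,z_n,z)$ at $z=0$. The coefficient of
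$z^{j-\gamma(s)}$ vanishes for $j<0$. For $j\ge0$ it satisfies \eqref{efamily}
with $\gamma+l(\cdot,s)+j$ in place of $\gamma$. Thus
$s(z)\in\Hom(\mathcal N,\mathcal N((z)))$.

The components of $s(y)s'(y')F$ are the expansions of
$F_{\cdots ss'}(\dots,y,y')$ for small $y,y'$ with $|y|>|y'|$. So if $F$ is
multiplied by a fixed sign whenever adjacent letters $s,s'$ are interchanged
along with their variables, then
\begin{equation}\label{elocal}
(y-y')^{l(s,s')}s(y)s'(y')F=\pm(y-y')^{l(s,s')}s'(y')s(y)F
\end{equation}
with that sign.

\begin{prop}\label{pcolors}
There are a vector space $N$, a vector $\Omega\in N$, a linear map $\pi:N\to V$
and $V$-module structures $Y^0,Y^1,Y^2,\dots$ on $N$ such that:

(a) $(z-y)^{l(u,v)}[Y^i(u,z),Y^j(v,y)]=0$ for $i\ne j$;

(b) $Y^j(v,z)$ is independent of $j$ if $v$ is central;

(c) $\pi Y^{j_1}(v_1,z_1)\cdots Y^{j_n}(v_n,z_n)\Omega$ is an expansion of the
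correlation function obtained by sorting the entries $v_i(z_i)$ by increasing
$j_i$, where entries with equal $j_i$ keep their order.
\end{prop}

\begin{proof}
Take $\Sigma=V\times\N$ and $W=V$, and call $j$ the color of $(v,j)$. Let
$\Omega$ be the family of the sorted correlation functions in (c), and let
$Y^j(v,z)$ be the field of the letter $(v,j)$. Let $N$ be the subspace which
these fields generate from $\Omega$, and let $\pi$ take the component of the
empty word.

The family $\Omega$ has the following properties. It is multilinear in the
vectors; letters $(\one,j)$ can be deleted; adjacent letters of different
colors can be interchanged; the color of a central vector is irrelevant; and
the block rule holds for two adjacent letters of the same color. Every $F\in N$
inherits these properties, because a field only appends a letter at the right
end and expands in its variable. This gives (a)--(c) and $Y^j(\one,z)=1$. The
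block rule gives
\[
\big((z-y)^{l(u,v)}Y^j(u,z)Y^j(v,y)F\big)\big|_{z=y+x}
=x^{l(u,v)}Y^j(Y(u,x)v,y)F.
\]
After multiplication by $z^{\gamma(u,j)}$, the series in parentheses has no
negative powers of $z$, so we may equally substitute $z=x+y$. This is
\eqref{eassoc}, with exponent $\gamma(u,j)$.
\end{proof}

\section{Embedding in a tensor product}

In this section we show that a simple algebra with finite statistics embeds in
the tensor product of a simple vertex superalgebra and a simple associative
superalgebra.

Here and in Section 4, $V$ is a simple nonlocal vertex algebra with a finite or
countable basis $a_1,a_2,\dots$ of vectors with finite statistics. If $V$ is a
nonlocal vertex operator algebra with $\omega\ne0$, we take $a_1=\omega$. Let
$\lambda_k$ be a partition witnessing the finite statistics of $a_k$, and let
$p_k$ be its size. Consider the $S_n$-module generated by a correlation function
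with $n\ge p_k$ distinguished entries $a_k$. It is annihilated by
$\varepsilon_{\lambda_k}\in\C[S_{p_k}]$, so by the branching rule it has no
constituent $\mu\supset\lambda_k$. Therefore, for any $n$,
\begin{equation}\label{ehook}
\text{every constituent $\mu$ satisfies $\mu_{p_k}<p_k$.}
\end{equation}

We shall use Schur--Sergeev duality ([S], [BR]). For $E=\C^{p|q}$, the
$\mathfrak{gl}(E)$-module $E^{\ot n}$ is completely reducible, its
supercommutant is the image of $\C[S_n]$, and the irreducible $S_n$-module
$\mu$ occurs in it exactly when $\mu_{p+1}\le q$.

Let $E=(E_k)$ be a sequence of finite-dimensional superspaces. Let $\F$ be the
vertex superalgebra generated by the $E_k$, subject only to $e_ne'=0$ for
$e\in E_k$, $e'\in E_{k'}$ and $n\ge l(a_k,a_{k'})$ (a free vertex superalgebra
[Ro]). Let $T$ be the tensor algebra of $\bigoplus E_k^*$. For a word
$\bk=k_1\cdots k_n$ put $E_\bk=E_{k_1}\ot\cdots\ot E_{k_n}$, so that
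$T=\bigoplus E_\bk^*$. Let
\[
\tilde a_k=\sum_iu_{ki}\ot\xi_{ki}\in E_k\ot E_k^*\subset\F\ot T
\]
be the canonical element, written in homogeneous dual bases.

A {\em relation} is a noncommutative polynomial $r$ in the modes of the $a_k$
which annihilates $\one\in V$. Let $\tilde r\in\F\ot T$ be obtained by applying
the same polynomial in the modes of the $\tilde a_k$ to the vacuum, and let
$I(E)$ be the ideal generated by all $\tilde r$. It is spanned by the vectors
\begin{equation}\label{espan}
(e_1)_{n_1}\cdots(e_m)_{n_m}(\xi\,\tilde r\,\xi'),
\end{equation}
where the $e_i$ are generators of $\F$ and $\xi,\xi'$ are monomials in $T$.
Indeed, their span is stable under $D$, under the modes of $\F$ and under
multiplication by $T$ on both sides, so it is an ideal by skew-symmetry.

The following is the first key result.

\begin{prop}\label{pproper}
If $E_k=\C^{p_k|p_k}$ for all $k$, then $I(E)\ne\F\ot T$.
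\end{prop}

\begin{proof}
If the vacuum lies in $I(E)$, then for some $k_0$ it lies in the ideal $I_0$
generated by the relations among $a_1,\dots,a_{k_0}$. We shall construct a
nonzero functional $\Lambda$ vanishing on $I_0$.

Choose $\phi\in V^*$ with $\phi(\one)=1$. For a word $\bk$ of length $n$ in the
letters $1,\dots,k_0$, put $\phi_\bk=\phi[a_{k_1}(z_1)\cdots a_{k_n}(z_n)]$.
Let $S_\bk\subset S_n$ be the stabilizer of the word, and put
\[
\Theta_\bk(t)=\sum_{\sigma\in S_\bk}t^{c(\sigma)}\sigma,
\]
where $c(\sigma)$ is the number of cycles. The irreducible $S_\bk$-modules are
indexed by $k_0$-tuples of partitions. On such a module $\Theta_\bk(t)$ acts as
$\prod(t+j-i)$, the product being over all boxes $(i,j)$ of these partitions
[J]. By \eqref{ehook}, $\Theta_\bk(t)^{-1}\phi_\bk$ has a pole at $t=0$ of
order at most $p_1+\cdots+p_{k_0}$, {\em independently of $\bk$}. Let $d\ge0$
be the largest order that occurs, and set
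\[
g_\bk=\big(t^d\Theta_\bk(t)^{-1}\phi_\bk\big)\big|_{t=0}.
\]
Not all $g_\bk$ vanish. Put $g_\bk=0$ for all other words.

For $\xi\in E_\bk^*$ and homogeneous generators $e_1,\dots,e_n$ we prescribe
\begin{equation}\label{eLambda}
\Lambda\big([e_1(z_1)\cdots e_n(z_n)]\ot\xi\big)
=\sum_{\sigma\in S_n}\langle\sigma^{-1}(e_1\ot\cdots\ot e_n),\xi\rangle\,
\sigma g_\bk.
\end{equation}
Here $\xi$ pairs to zero with $E_{\bk'}$ for $\bk'\ne\bk$; in particular the
right side is zero if $\bk$ does not have length $n$. To see that $\Lambda$
exists, fix $\xi$. The right sides form a supersymmetric family
$F\in\mathcal N$ with $\gamma=0$, where $\Sigma=\{u_{ki}\}$ and $W=\C$. By
\eqref{elocal} and [Li1], the supersymmetric families form an $\F$-module. All
nonnegative modes annihilate $F$, so $u\mapsto u_{-1}F$ is a module map from
$\F$ ([LL], Section 4.7). Its component at the empty word is the required
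functional $\Lambda(\cdot\ot\xi)$.

If $\Lambda$ were zero, then
$\sum_{\sigma\in S_\bk}\chi(\sigma^{-1})\sigma g_\bk$ would vanish for every
irreducible character $\chi$ occurring in $E_\bk$. By \eqref{ehook} and
Schur--Sergeev duality, these characters include all those of $\C[S_\bk]g_\bk$.
Then every $g_\bk$ would vanish. Hence $\Lambda\ne0$.

It remains to evaluate $\Lambda$ on \eqref{espan}, for $r$ a relation among
$a_1,\dots,a_{k_0}$. This vector is a combination of coefficients of series
\begin{equation}\label{eseries}
Y(e_1,y_1)\cdots Y(e_m,y_m)
\big(\xi\,Y(\tilde a_{j_1},x_1)\cdots Y(\tilde a_{j_b},x_b)\one\,\xi'\big),
\end{equation}
with $e_i,\xi,\xi'$ fixed and the word $j_1\cdots j_b$ varying. Let
$\xi\xi'\in E_{\bk'}^*$. By supersymmetry we may assume that
$e=e_1\ot\cdots\ot e_m\in E_{\bk'}$, and also that all letters are at most
$k_0$, since the value is zero in the remaining cases. Let $\bk$ be obtained
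from $\bk'$ by inserting $j_1\cdots j_b$ between the letters of $\xi$ and those
of $\xi'$. Let $J$ be the set of inserted positions, and regard $S_{\bk'}$ as
the subgroup of $S_\bk$ fixing $J$ pointwise.

For $\sigma\in S_\bk$, let $c_J(\sigma)$ be the number of cycles contained in
$J$, and let $\bar\sigma\in S_{\bk'}$ be obtained by deleting the elements of
$J$ from the cycles of $\sigma$. Inserting canonical elements at the positions
in $J$ turns the pairing indexed by $\sigma$ in \eqref{eLambda} into the
pairing indexed by $\bar\sigma$, times one superdimension for each cycle
contained in $J$. All these superdimensions are $0$. So the value of $\Lambda$
on \eqref{eseries} is an expansion of
\[
\sum_{\tau\in S_{\bk'}}\langle\tau^{-1}e,\xi\xi'\rangle\,(t^dH_\tau)|_{t=0},
\qquad
H_\tau=\sum_{\bar\sigma=\tau}t^{c_J(\sigma)}\sigma\,\Theta_\bk(t)^{-1}\phi_\bk.
\]
For $\rho\in S_{\bk'}$ we have $c(\rho\sigma)=c_J(\sigma)+c(\rho\bar\sigma)$,
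where the last term counts cycles outside $J$. Hence
\[
\sum_\tau t^{c(\rho\tau)}H_\tau
=\sum_\sigma t^{c(\rho\sigma)}\sigma\,\Theta_\bk(t)^{-1}\phi_\bk
=\rho^{-1}\phi_\bk.
\]
The matrix $(t^{c(\rho\tau)})$ is invertible over $\C(t)$. Thus $H_\tau$ is a
linear combination of the functions $\rho\phi_\bk$, $\rho\in S_{\bk'}$, with
coefficients in $\C(t)$ that {\em do not depend on the inserted word}. In each
$\rho\phi_\bk$ the entries $a_{j_1}(x_1),\dots,a_{j_b}(x_b)$ are consecutive
and in this order. Expand in the $x_i$ and form the combination of coefficients
prescribed by $r$. By the block rule with $y=0$, we obtain correlation
functions having the entry $r\one=0$. So $\Lambda$ vanishes on \eqref{espan}.
\end{proof}

Call a supermodule $M$ {\em absolutely irreducible} if it has no nontrivial
graded submodules and its supercommutant is $\C$. By the density theorem, the
operators are then dense in $\End M$. It follows that every graded submodule of
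$X\ot M$, for a superspace $X$, has the form $X'\ot M$, and that outer tensor
products of such modules are irreducible.

\begin{prop}\label{pembed}
There are a sequence $E$, a simple vertex superalgebra $U$ and a simple
associative superalgebra $B$, generated by embedded copies of the $E_k$ and of
the $E_k^*$ respectively, such that $a_k\mapsto\tilde a_k$ defines an embedding
$V\to U\ot B$. Moreover:

(a) the maps $u_1\ot\cdots\ot u_n\mapsto[u_1(z_1)\cdots u_n(z_n)]$ are
injective on $U^{\ot n}$;

(b) $B$ is absolutely irreducible as a $B$-bimodule;

(c) if $V$ is a nonlocal vertex operator algebra, then $\omega=\omega_U\ot1$,
where $\omega_U$ is a Virasoro vector of $U$ with $L(-1)=D$ and with $L(0)$
semisimple with integer eigenvalues.
\end{prop}

\begin{proof}
Order the sequences $E$ with $E_k\subset\C^{p_k|p_k}$ by their even and odd
dimensions. An expression of the vacuum as an element of $I(E)$ involves only
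finitely many $E_k$. So by Proposition \ref{pproper} and Zorn's lemma there is
a minimal $E$ for which $I(E)$ is proper. Let $Q$ be the quotient of $\F\ot T$
by a maximal graded ideal containing $I(E)$, and let $U,B\subset Q$ be the
images of $\F,T$. The relations include the multiplication table of $V$, so we
have a homomorphism $V\to Q$. It is injective because $V$ is simple. If a
nonzero homogeneous vector of $E_k$ or $E_k^*$ vanished in $Q$, then in
suitable dual bases we could omit one term from $\tilde a_k$. This would
contradict minimality.

Let $\mathcal M$ be the superalgebra of operators on $Q$ generated by $D$, the
modes of $U$, and the left and right multiplications by $B$. Its graded
submodules are ideals, so $Q$ is irreducible. Even endomorphisms are scalars,
since $Q$ has countable dimension. Let $\theta$ be an odd endomorphism and put
$c=\theta(\one)$, so that $Dc=0$. As $\theta$ supercommutes with left and right
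multiplication by any $q\in Q$, we have $\theta(q)=(-1)^{|q|}q_{-1}c=c_{-1}q$.
Taking $q=c$ gives $\theta^2(\one)=0$, whence $\theta=0$. Thus $Q$ is
absolutely irreducible.

The kernel of the map $U\ot Q\to Q((z))$, $u\ot q\mapsto Y(u,z)q$, is stable
under $1\ot\mathcal M$, by locality and the $D$-bracket formula. So it has the
form $U'\ot Q$, and $U'=0$ by the creation property. For $b\in B$ we have
$Y(u,z)b=e^{zD}(u_{-1}b)$. Hence the surjection $U\ot B\to Q$ is an
isomorphism. Consequently $U$ is absolutely irreducible under $D$ and its
modes, and (b) holds.

The kernel in (a) is stable under $D$ in the $i$th factor, as one sees by
differentiating in $z_i$. It is stable under the modes of $u\in U$ in that
factor, as one sees by applying $Y(u,y)$ and expanding at $y=z_i$. It does not
contain $\one^{\ot n}$, so it is zero (cf.\ [Li4]).

For (c), write $\omega=\sum u_j\ot b_j$ with the $u_j$ homogeneous and linearly
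independent. Since $[\omega(z)a_k(y)]=[a_k(y)\omega(z)]$, (a) shows that each
$b_j$ supercommutes with all $\xi_{ki}$. By (b) the $b_j$ are scalars. So
$\omega=\omega_U\ot1$, and $\omega_U$ is a Virasoro vector. On the
$U$-components of a vector of $V_{(h)}$ we have $L(-1)=D$ and $L(0)=h$. Such
components generate $U$, and (c) follows.
\end{proof}

\section{The supergroup and the structure theorem}

In this section we construct a supergroup $G$ of automorphisms of $U$ and
identify $V$ with an algebra of invariants. We keep $E$, $U$ and $B$ as in
Proposition \ref{pembed}.

A {\em tensor space} is a finite direct sum of spaces $E_\bk\ot R$, where the
multiplicity spaces $R$ are finite-dimensional superspaces. The affine
supermonoid $\mathbf M=\prod_k\End E_k$ acts on tensor spaces, trivially on the
$R$. Its coordinate ring $\mathcal O$ is spanned by their matrix coefficients.
By Schur--Sergeev duality, tensor spaces are completely reducible, and the even
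$\mathbf M$-maps between them are sums of permutations tensored with even maps
of multiplicity spaces. All subspaces below are graded.

An {\em operation} $E_\bk\to U$ is a linear combination of maps, each of which
is a permutation of the factors followed by a map
\[
e_1\ot\cdots\ot e_n\mapsto(e_1)_{m_1}\cdots(e_n)_{m_n}\one.
\]
An operation $X\to U\ot R'$ on a tensor space $X$ is a sum of such maps
tensored with even maps $R\to R'$. Finitely many operations on $X$ combine into
one, by taking the direct sum of the spaces $R'$. An $\mathbf M$-map followed
by an operation is an operation. If $p_i$ is an operation on $X_i$, then by the
iterate formula every coefficient of
\begin{equation}\label{eproduct}
Y(p_1(\cdot),z_1)\cdots Y(p_n(\cdot),z_n)\one
\end{equation}
is an operation on $X_1\ot\cdots\ot X_n$. The sums in the iterate formula are
finite, because tensor spaces are finite-dimensional.

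\begin{de}
A subspace of a tensor space $X$ is {\em closed} if it has the form
\[
K(p)=\{x\in X\mid p(X_0\ot x)=0\}
\]
for some tensor space $X_0$ and some operation $p$ on $X_0\ot X$.
\end{de}

The next lemma serves as Cramer's rule for superspaces.

\begin{lem}\label{lcramer}
For a finite-dimensional superspace $H$ there are $m\ge0$ and
$c=c'+c''\in\C[S_{m+1}]$ such that $c$ vanishes on $H^{\ot(m+1)}$, $c'$ lies in
$\C[S_m]$ and is nonzero on $H^{\ot m}$, and $c''$ is a combination of
permutations that move $m+1$.
\end{lem}

\begin{proof}
For large $n$ we have $n!>(\dim H)^{2n}$, so $\C[S_n]$ does not act faithfully
on $H^{\ot n}$. Let $m+1$ be the least $n$ for which the action is not faithful.
Take $c\ne0$ in the kernel, and multiply it by a permutation so that the
identity occurs in it. Then $c'\ne0$, and $\C[S_m]$ acts faithfully on
$H^{\ot m}$.
\end{proof}

\begin{lem}\label{lclosed}
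(a) If $K_i\subset X_i$ are closed, then so is the kernel of the map
$\bigotimes X_i\to\bigotimes(X_i/K_i)$.

(b) All $\mathbf M$-submodules are closed. Finite intersections, sums and
direct sums of closed subspaces are closed, and so are their images and
preimages under $\mathbf M$-maps.
\end{lem}

\begin{proof}
Let $K_i=K(p_i)$. By Proposition \ref{pembed}(a), finitely many coefficients of
\eqref{eproduct} form an operation $p$ with the same kernel as
$\bigotimes p_i$. Then $K(p)$ is the kernel in (a).

The assertions on intersections, preimages and direct sums are immediate. The
zero subspace of $E_k$ is closed because $E_k\subset U$, so the zero subspace
of any tensor space is closed by (a). A submodule is the kernel of a projection
and is therefore closed. Sums are images of direct sums. Passing to graphs, it
remains to show that the projection to $X$ of a closed subspace
$K\subset X\oplus X'$ is closed.

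Put $Q=(X\oplus X')/K$ and let $H\subset Q$ be the image of $X'$. A vector
$x\in X$ lies in the projection if and only if its class $\bar x$ lies in $H$.
Take $c$ for $H$ as in Lemma \ref{lcramer}. Then
\[
\bar x\in H\iff c(H^{\ot m}\ot\bar x)=0.
\]
Indeed, projecting the last factor to $Q/H$ kills the terms of $c''$ and leaves
$c'(H^{\ot m})\ot(\bar x+H)$. By (a), the kernel of
$(X\oplus X')^{\ot(m+1)}\to Q^{\ot(m+1)}$ is some $K(p)$. So the projection is
$\{x\mid p(X_0\ot c(X'^{\ot m}\ot x))=0\}$, which is closed.
\end{proof}

Let $\mathcal I\subset\mathcal O$ be the span of the matrix coefficients
$\langle\xi,gx\rangle$, where $x$ lies in a closed subspace $K$ and $\xi$
annihilates $K$. It is an ideal, since $K\ot X'$ is closed for every tensor
space $X'$. It defines the closed submonoid $G\subset\mathbf M$ preserving all
closed subspaces. The parity operator lies in $G(\C)$.

\begin{prop}\label{pgroup}
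The monoid $G$ is an affine supergroup scheme. It acts faithfully on $U$ by
automorphisms, and all operations are $G$-equivariant. Every $G$-stable
subspace of a tensor space is closed.
\end{prop}

\begin{proof}
The space $U$ is the directed union of the images of the operations $X\to U$,
and their kernels are closed. So $G$ acts on $U$ in such a way that all
operations are equivariant. It therefore acts by endomorphisms of the vertex
superalgebra, and faithfully since $E_k\subset U$. As $U$ is simple, every
element of $G(\C)$ is injective on $U$, hence invertible on each $E_k$. The
ring $\mathcal O/\mathcal I$ has countable dimension, so all its maximal ideals
come from $G(\C)$. Thus $G\subset\prod GL(E_k)$. Being the stabilizer of a
family of subspaces, $G$ is a subgroup.

Let $H\subset X$ be $G$-stable, and let $y\in H$ and $\eta\in H^\perp$ be
homogeneous. Then $\langle\eta,gy\rangle\in\mathcal I$. Using direct sums and
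parity shifts, we can write $\langle\eta,gy\rangle=\langle\xi,gx\rangle$ in
$\mathcal O$, where $K\subset X'$ is closed, $x\in K$ has the parity of $y$, and
$\xi\in K^\perp$. The functional $(\eta,-\xi)$ annihilates the
$\mathbf M$-submodule $Z\subset X\oplus X'$ generated by $(y,x)$. Hence the
projection of $Z\cap(X\oplus K)$ to $X$ is a closed subspace which contains $y$
and is annihilated by $\eta$. Intersecting over a basis of $H^\perp$ and then
summing over a basis of $H$, we see that $H$ is closed.
\end{proof}

The images in $U\ot T$ of the vectors $\tilde r$ are $G$-invariant. Their
$T$-components therefore span a $G$-stable subspace of the kernel of $T\to B$.
If $a_1=\omega$, then $E_1=\C\omega_U$, and $G$ fixes $\omega_U$ because
$L(0)\omega_U=2\omega_U$. In that case we add to this subspace the invariant
element $\xi-1$ of the kernel, where $\xi\in E_1^*$ is dual to $\omega_U$. Let
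$A$ be the quotient of $T$ by a maximal proper $G$-stable ideal containing the
subspace. Then $a_k\mapsto\tilde a_k$ gives an embedding
\begin{equation}\label{einto}
V\subset(U\ot A)^G.
\end{equation}

Let $\tilde a_\bk\in E_\bk\ot T$ be the product of the canonical elements
$\tilde a_{k_1},\dots,\tilde a_{k_n}$. The {\em value} of an operation
$p:E_\bk\to U$ is $(p\ot1)\tilde a_\bk$, computed in $U\ot A$ or in $U\ot B$.
By locality in $U$, it is a linear combination of coefficients of the
expansions of $[a_{k_1}(z_1)\cdots a_{k_n}(z_n)]$ in the domains
$|z_{\sigma(1)}|>\cdots>|z_{\sigma(n)}|$. So {\em the value lies in $V$}, and
it is the same vector in both cases.

\begin{lem}\label{lvalues}
Let $\mathcal D$ consist of a linear space of operations $E_\bk\to U$ for each
$\bk$, not all of these spaces being zero. Assume that $\mathcal D$ is stable
under permutations of the factors, under $\delta\mapsto D\delta$, and under
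passing from $\delta$ to $e\ot e'\mapsto e_n\delta(e')$, where $e\in E_k$. Then
the values of the operations in $\mathcal D$ span $V$.
\end{lem}

\begin{proof}
The span of the values is stable under left multiplication by the $a_k$. It is
stable under right multiplication, since
$Y(\delta(e'),z)e=\pm e^{zD}Y(e,-z)\delta(e')$. So it is an ideal, and we need
only show that it is nonzero.

Suppose that all values vanish, and let $\delta\in\mathcal D$ be defined on
$E_{k_1\cdots k_m}$. Insert further letters anywhere in this word. The
coefficients of $Y(e_1,y_1)\cdots Y(e_r,y_r)\delta(e')$, with the $e_j$ taken
from the new factors, are operations in $\mathcal D$. Compute their values in
$U\ot B$, and apply Proposition \ref{pembed}(a), which by translation remains
valid with $z_n=0$. Since the $u_{ki}$ are independent for each $k$, we get
\[
\sum_{i_1,\dots,i_m}\pm\delta(u_{k_1i_1}\ot\cdots\ot u_{k_mi_m})\ot
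b_0\xi_{k_1i_1}b_1\cdots\xi_{k_mi_m}b_m=0
\]
for all monomials $b_j\in B$. By Proposition \ref{pembed}(b) and density, some
element of $B\ot B^{\rm op}$ sends a prescribed $\xi_{ki}$ to $1$ and the other
$\xi_{ki'}$ to $0$. Using such an element in each position isolates any one
term of the sum. Hence $\delta=0$ for all $\delta\in\mathcal D$, a
contradiction.
\end{proof}

The following is the second key result.

\begin{prop}\label{ponto}
Equality holds in \eqref{einto}.
\end{prop}

\begin{proof}
Let $s\in(U\ot A)^G$. It is even, because $G$ contains the parity operator.
Choose a finite sum $X=\bigoplus E_\bk$ such that the $A$-components of $s$ lie
in the image of $X^*$, and put $\tilde a_X=\sum\tilde a_\bk\in X\ot A$. Let
$H\subset X$ be the smallest subspace with $\tilde a_X\in H\ot A$. Then $H$ is
$G$-stable, and $s=(f\ot1)\tilde a_X$ for a unique $G$-map $f:H\to U$.

Call an operation $\delta:E_\bk\to U$ a {\em denominator} if, for every $n$, the
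map $e\ot y\mapsto\delta(e)_nf(y)$ on $E_\bk\ot H$ extends to an operation on
$E_\bk\ot X$. If $v$ is the value of a denominator, then $v_ns$ is a sum of
values, so $v_ns\in V$. The denominators have the stability properties in Lemma
\ref{lvalues}. For the last one, weak associativity expresses
$(e_m\delta(e'))_nf(y)$ as a fixed finite combination of vectors
$e_i\delta(e')_jf(y)$. So if a nonzero denominator exists, then $\one$ is a sum
of values of denominators, and $s=\one_{-1}s\in V$.

To find one, choose an operation $p:X_1\to U$ whose image $U_1$ contains
$f(H)$. The subspace
\[
K=\{(y,-x)\in H\oplus X_1\mid f(y)=p(x)\}\subset X\oplus X_1
\]
is $G$-stable, hence closed. In $Q=(X\oplus X_1)/K$, the image of $X_1$ is
identified with $U_1$ by $p$, and the class of $y\in H$ is $f(y)$. Take
$c=c'+c''$ for $U_1$ as in Lemma \ref{lcramer}. By Lemma \ref{lclosed}(a) there
is an operation $\beta$ on $X_0\ot(X\oplus X_1)^{\ot m}$ such that $K(\beta)$
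is the kernel of the projection to $Q^{\ot m}$. We also regard $\beta$ as a map
on $X_0\ot Q^{\ot m}$. The operation
\[
\delta(x_0\ot x)=\beta(x_0\ot c'x)\qquad(x_0\in X_0,\ x\in X_1^{\ot m})
\]
is nonzero, because $c'$ is nonzero on $U_1^{\ot m}\subset Q^{\ot m}$.

Define $\beta_n(x_0\ot q\ot u)=\beta(x_0\ot q)_nu$ for $q\in Q^{\ot m}$ and
$u\in U_1$. Since $c$ vanishes on $U_1^{\ot(m+1)}$, for $y\in H$ we have
\[
\delta(x_0\ot x)_nf(y)=-\beta_n\big(x_0\ot c''(p^{\ot m}(x)\ot f(y))\big).
\]
In every term on the right, the last factor is the image under $p$ of a factor
of $x$. The vector $f(y)$ enters only through $\beta$, where it can be replaced
by $y$. So the right side is the restriction of an operation on
$X_0\ot X_1^{\ot m}\ot X$. Any nonzero component of $\delta$, with respect to
homogeneous bases of the multiplicity spaces, is then a denominator.
\end{proof}

Combining Propositions \ref{pconverse}, \ref{pembed}, \ref{pgroup} and
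\ref{ponto}, we obtain our first main result.

\begin{thm}\label{tstructure}
For a simple nonlocal vertex algebra $V$ of at most countable dimension, the
following are equivalent:

(i) $V$ has finite statistics.

(ii) $V$ embeds in the tensor product of a vertex superalgebra and an
associative superalgebra.

(iii) $V\cong(U\ot A)^G$, where $U$ is a simple vertex superalgebra, $G$ is an
affine supergroup scheme acting faithfully on $U$, $A$ is an associative
$G$-superalgebra with no nontrivial $G$-stable ideals, and some element of
$G(\C)$ acts as the parity operator on both $U$ and $A$.

If $V$ is a nonlocal vertex operator algebra, then in (iii) we may take
$\omega=\omega_U\ot1$, where $\omega_U\in U^G$ is as in Proposition
\ref{pembed}(c). \qed
\end{thm}

\section{Nonlocal vertex operator algebras of finite type}

In this section we derive finite statistics from the finiteness of the
representation theory. An irreducible module is {\em ordinary} if it is a
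direct sum of finite-dimensional $L(0)$-eigenspaces, with eigenvalues in $h+\N$
for some $h\in\C$.

\begin{de}
A nonlocal vertex operator algebra is of {\em finite type} if it has finitely
many irreducible modules up to isomorphism, all of them ordinary, and every
finitely generated module has finite length.
\end{de}

\begin{rem}
This holds if every module is a direct sum of copies of finitely many
irreducible ordinary modules, which is the nonlocal form of regularity [DLM].
It also holds for every $C_2$-cofinite vertex operator algebra of CFT type
([Mi], [H1]), and hence for the matrix algebras over it.
\end{rem}

In the next three statements $V$ is of finite type. We write $\ell(M)$ for the
length of a module $M$, and $Vw$ for the submodule generated by $w$. Note that
$L(0)$ is locally finite on every module. For $\gamma:V\to\N$, say that $w$ has
{\em order $\le\gamma$} if \eqref{epoles} holds for all $v_1,\dots,v_n$ with
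$\gamma(v_i)$ in place of $l(v_i,w)$.

\begin{lem}\label{lorder}
Fix $\gamma$. As $w$ runs over the vectors of order $\le\gamma$ in all modules,
$\ell(Vw)$ is bounded. Among these vectors, the $L(0)$-eigenvectors have only
finitely many eigenvalues.
\end{lem}

\begin{proof}
Let $(W_\alpha,w_\alpha)$ represent the isomorphism classes of modules with a
generator of order $\le\gamma$. Let $W\subset\prod W_\alpha$ consist of the
families whose components all have order $\le\gamma'$, for some $\gamma'$
depending on the family. If $w$ has order $\le\gamma'$, then expanding
\eqref{epoles} in its last variable shows that $v_nw$ has order
$\le\gamma'+l(\cdot,v)+\gamma'(v)+|n|$. So $W$ is stable under all modes, and
the vertex operators are lower truncated on it. As at the end of the proof of
Proposition \ref{pcolors}, \eqref{eblock} shows that \eqref{eassoc} holds with
$l=\gamma'(u)$ on any vector of order $\le\gamma'$. Hence $W$ is a module.

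The vector $(w_\alpha)\in W$ generates a module of finite length, which maps
onto every $W_\alpha$. It is also annihilated by a nonzero polynomial in
$L(0)$. Both assertions follow.
\end{proof}

Let $\kappa:V\to\N$ and $h\in\Z$. For modules $M,N$, say that
$\psi(z)\in\Hom(M,N((z)))$ has {\em type $(\kappa,h)$} if
\[
(y-z)^{\kappa(v)}[Y(v,y),\psi(z)]=0\quad(v\in V),\qquad
[L(0),\psi(z)]=\Big(z\frac{d}{dz}+h\Big)\psi(z).
\]
Let $\psi M$ be the span of the coefficients of $\psi(z)w$ for $w\in M$. The
first relation shows that $\psi M$ and $\{w\mid\psi(z)w=0\}$ are submodules.

\begin{lem}\label{lfusion}
There is a constant $C=C(\kappa,h)$ such that $\ell(\psi M)\le C\ell(M)$ for
every $\psi$ of type $(\kappa,h)$ and every $M$ of finite length.
\end{lem}

\begin{proof}
For a submodule $M'\subset M$, $\psi$ induces a field of the same type from
$M/M'$ to $N/\psi M'$. So we may assume that $M$ is one of the finitely many
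irreducible modules. Fix an $L(0)$-eigenvector $w\ne0$ in $M$, and write
$\psi(z)w=\sum_{j\ge j_0}w_jz^j$. The vector $w_j$ has weight $\wt w+h+j$. Put
$N_j=\sum_{i\le j}Vw_i$. Modulo $\bigcup N_j$, the field $\psi$ annihilates $w$
and hence $M$. So $\psi M=\bigcup N_j$.

With $P$ as in Lemma \ref{lpoles}, the series
\[
\prod_i(y_i-z)^{\kappa(v_i)}y_i^{l(v_i,w)}\,P(y)\,
Y(v_1,y_1)\cdots Y(v_n,y_n)\psi(z)w
\]
has no negative powers of the $y_i$, since $\psi(z)$ can be moved to the left.
Take the coefficient of $z^j$ modulo $N_{j-1}$. We find that the generator $w_j$
of $N_j/N_{j-1}$ has order $\le\kappa+l(\cdot,w)$. This bound is independent of
$j$ and of $\psi$. By Lemma \ref{lorder}, both the number of nonzero quotients
$N_j/N_{j-1}$ and their lengths are bounded independently of $\psi$.
\end{proof}

\begin{prop}\label{pvanish}
Let $N$ be a module and $w\in N$. Let $\psi_1,\dots,\psi_n$ be fields of type
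$(\kappa,h)$ on $N$, such that for some $k$ and some fixed $\epsilon=\pm1$,
\[
(z-y)^k\psi_i(z)\psi_j(y)=\epsilon(z-y)^k\psi_j(y)\psi_i(z)\qquad(i\ne j).
\]
If $\lambda$ is a partition of $n$ with $d_\lambda>C(\kappa,h)^n\ell(Vw)$, then
\[
\sum_{\sigma\in S_n}\chi_\lambda(\sigma)
\psi_{\sigma(1)}(z_1)\cdots\psi_{\sigma(n)}(z_n)w=0.
\]
\end{prop}

\begin{proof}
Let $\hat N$ be the module of functions $S_n\to N$, and let $\hat M$ consist of
the constant functions with values in $Vw$. Let $\hat\psi_i$ act as
$\psi_{\sigma(i)}$ on the component indexed by $\sigma$. It has type
$(\kappa,h)$. By Lemma \ref{lfusion}, the module
$N'=\hat\psi_1\cdots\hat\psi_n\hat M$ has length less than $d_\lambda$.

We may take $k$ even. The module $N'$ is spanned by the coefficients of the
series
\[
\prod_{i<j}(z_i-z_j)^k\,\hat\psi_1(z_1)\cdots\hat\psi_n(z_n)\hat w
\qquad(\hat w\in\hat M).
\]
Right translation by an element of $S_n$ only permutes the variables of such a
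series, up to an overall sign. So $S_n$ acts on $N'$ by module automorphisms.
The $\lambda$-isotypic component is a direct sum of $d_\lambda$ isomorphic
modules, and is therefore zero. Evaluating
$\varepsilon_\lambda\hat\psi_1(z_1)\cdots\hat\psi_n(z_n)w=0$ at the identity of
$S_n$ gives the assertion.
\end{proof}

We can now prove our second main result.

\begin{thm}\label{tfinite}
Let $V$ be a nonlocal vertex operator algebra of finite type or, more
generally, one with a subalgebra of finite type containing $\omega$. Then $V$
has finite statistics. If $V$ is simple, then
\[
V\cong(U\ot A)^G
\]
as in Theorem \ref{tstructure}, where $U$ is a simple, $\Z$-graded,
$C_2$-cofinite vertex operator superalgebra with the central charge of $V$.
\end{thm}

\begin{proof}
We apply the preceding results to the subalgebra $V^0$ of finite type. Let
$a\in V_{(h)}$, and regard the space $N$ of Proposition \ref{pcolors} as a
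$V^0$-module through $Y^0$. By parts (a) and (b) of that proposition, the fields
$Y^j(a,z)$, $j\ge1$, are pairwise local and all of type $(l(a,\cdot),h)$. By
\eqref{egrowth} and Proposition \ref{pvanish}, there are $n$ and $\lambda$ with
\[
\sum_{\sigma\in S_n}\chi_\lambda(\sigma)
Y^{\sigma(1)}(a,z_1)\cdots Y^{\sigma(n)}(a,z_n)\Omega=0.
\]
Apply arbitrary operators $Y^j(v,y)$ with $1\le j\le n+1$, and then $\pi$. By
part (c), this places arbitrary entries before, between and after the $n$
copies of $a$. So $a$ has finite statistics.

Now let $V$ be simple, and let $U$ and $B$ be as in Proposition \ref{pembed}.
It remains to prove the grading restrictions and $C_2$-cofiniteness for $U$.
Since $U\ot B$ is a $V^0$-module, the weights of $U$ are bounded below, say by
$n_0$.

For $u\in U_{(h)}$ and $v\in V_{(h')}$, the fields $Y(u\ot1,z)$ and $Y(v,y)$ on
$U\ot B$ are local, of order at most $\max(0,h+h'-n_0)$. No sign occurs, because
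$v$ is even. So the fields $Y(u\ot1,z)$, $u\in U_{(h)}$, have a common type. By
Propositions \ref{pvanish} and \ref{pembed}(a), there are $n$ and $\lambda$ with
\[
\sum_\sigma\chi_\lambda(\sigma)u_{\sigma(1)}\ot\cdots\ot u_{\sigma(n)}=0
\]
for all $u_1,\dots,u_n\in U_{(h)}$ of equal parity. Such vectors are therefore
linearly dependent, and $\dim U_{(h)}<2n$.

Finally, let $U'$ be the contragredient module [FHL], in which
\[
\langle Y(u,z)\theta,u'\rangle
=\pm\langle\theta,Y(e^{zL(1)}(-z^{-2})^{L(0)}u,z^{-1})u'\rangle.
\]
Let $\theta\in U'$ be homogeneous and annihilate $C_2(U)$, the span of the
vectors $u_{-n}u'$ with $n\ge2$. Then $z^{2\wt u}Y(u,z)\theta\in U'[[z]]$ for
homogeneous $u$. So in the $V^0$-module $U'\ot B$ we may take
$l(v,\theta\ot1)=\max(0,2\wt v)$ for homogeneous $v$, independently of
$\theta$. By Lemmas \ref{lpoles} and \ref{lorder}, only finitely many weights of
$\theta$ are possible. Hence $\dim U/C_2(U)<\infty$.
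\end{proof}

\section{Quantum vertex algebras and infinite statistics}

In this section we give a second sufficient condition for finite statistics,
and we show that the axioms alone do not imply it.

In a {\em weak quantum vertex algebra} [Li5], for all $u,v$ there are finitely
many $u_i,v_i\in V$ and $f_i\in\C((x))$ with
\begin{equation}\label{eS}
[u(z)v(y)]=\sum_if_i(y-z)[v_i(y)u_i(z)].
\end{equation}
The same holds in the restricted algebras of [Li3], Definition 3.8. Indeed,
their Jacobi-like identity gives $[u(z)v(y)]=\sum[v_i(y)u_i(z)w_i(0)]$ for some
$u_i,v_i,w_i$. By translation, $w_i(0)$ can be replaced by $w_i(x)$. The
constant term in the expansion at $z=x$ is then a relation of the form
\eqref{eS}.

\begin{thm}\label{tquantum}
A nonlocal vertex operator algebra satisfying \eqref{eS} has finite statistics.
If it is simple, it has the form $(U\ot A)^G$ of Theorem \ref{tstructure}.
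\end{thm}

\begin{proof}
Take all vectors in \eqref{eS} homogeneous. Comparing degrees, we may assume
that $f_i$ is a monomial of degree $\wt u_i+\wt v_i-\wt u-\wt v$. For a
polynomial $g$, the operator $L_g=\Res_xg(x)Y(\omega,x)$ annihilates $\one$,
and
\[
[L_g,Y(v,z)]=\sum_{j\ge0}\frac{g^{(j)}(z)}{j!}Y(L(j-1)v,z).
\]
Apply $L_g$ to \eqref{eS} and use this formula. The resulting identity is linear
in $g$, so it also holds when $g$ has coefficients in $\C[z,y,(z-y)^{-1}]$.
Choose $g\equiv x-z$ modulo $(x-z)^r$ and $g\equiv0$ modulo $(x-y)^r$, with $r$
large. The effect is to multiply each term of \eqref{eS} by the weight of its
entry at $z$. Repeating this, we see that the terms with $\wt u_i\ne\wt u$ can
be discarded. Likewise we discard those with $\wt v_i\ne\wt v$. The remaining
$f_i$ are constants.

By \eqref{eblock}, the resulting relations hold for adjacent entries of any
correlation function. So a correlation function with $n$ distinguished entries
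$a\in V_{(h)}$ is a linear combination of functions
$[b_1(z_1)\cdots b_n(z_n)v_1(y_1)\cdots v_m(y_m)]$ with $b_i\in V_{(h)}$. For
fixed $v_1,\dots,v_m$, these span an $S_n$-module of dimension at most
$(\dim V_{(h)})^n$. Now use \eqref{egrowth}.
\end{proof}

The example below is obtained by interpolating in the rank, a method due to
Deligne [D2]; see [Z] for vertex algebras in complex rank.

\begin{thm}\label{texample}
There is a simple nonlocal vertex operator algebra $V=\bigoplus_{n\ge0}V_{(n)}$,
with $V_{(0)}=\C\one$, which does not embed in the tensor product of a vertex
superalgebra and an associative superalgebra.
\end{thm}

\begin{proof}
Let $M_r$ be the Heisenberg vertex operator algebra with orthonormal generators
$\alpha_1,\dots,\alpha_r$. Let ${\rm Cl}_r$ be the Clifford algebra with
relations $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$, regarded as purely
even. Then $V^r=(M_r\ot{\rm Cl}_r)^{O(r)}$ is a nonlocal vertex operator
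algebra, with $V^r_{(0)}=\C\one$ and $l(u,w)=\wt u+\wt w$. By the first
fundamental theorem for $O(r)$, the invariants in
$(\C^r)^{\ot m}\ot\bigwedge\C^r$ are spanned by tensors indexed by the partial
matchings of $m$ points. So for each $h$, $\dim V^r_{(h)}$ is bounded
independently of $r$.

Fix a nonprincipal ultrafilter on the positive integers, and form the
ultraproduct of the $V^r$ weight by weight. For given weights and modes, each
axiom is a finite identity whose form does not depend on $r$. So we obtain a
nonlocal vertex operator algebra over the ultrapower of $\C$, and this field is
isomorphic to $\C$. The central charge $\nu$, which is the class of the
sequence $(r)$, is transcendental over $\mathbb Q$. Ideals are graded, so proper
ideals lie in positive weights. Let $V$ be the quotient by the largest proper
ideal, and let $\phi$ be the projection to $V_{(0)}=\C$.

Let $a\in V$ be the class of $\sum\alpha_i\ot\gamma_i$. In $V^r$ we have
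$[a(z)a(y)]+[a(y)a(z)]=2\sum_i[\alpha_i(z)\alpha_i(y)]$. For a perfect matching
$\pi$ of $\{1,\dots,2n\}$, put $f_\pi=\prod_{\{i,j\}\in\pi}(z_i-z_j)^{-2}$. By
Wick's theorem, the $S_{2n}$-module generated by $\phi[a(z_1)\cdots a(z_{2n})]$
contains
\[
\sum_{\pi'}\nu^{c(\pi,\pi')}f_{\pi'}
\]
for every $\pi$, where $c(\pi,\pi')$ is the number of loops in $\pi\cup\pi'$.
The determinant of $(\nu^{c(\pi,\pi')})$ is a monic integral polynomial in
$\nu$, so it is nonzero. Hence this module contains every $f_\pi$, and in
particular $\prod_{i=1}^n(z_i-z_{n+i})^{-2}$. Under permutations of
$z_1,\dots,z_n$, the last function generates the regular representation of
$S_n$. So $a$ does not have finite statistics, and Proposition \ref{pconverse}
completes the proof.
\end{proof}

\begin{rem}
Two questions are not settled here. We have not shown that $U$ in Theorem
\ref{tfinite} is regular when all $V$-modules are completely reducible. Nor do
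we know whether a unitary nonlocal vertex operator algebra must have finite
statistics.
\end{rem}

\begin{thebibliography}{DLM}

\bibitem[BK]{BK} B. Bakalov and V. G. Kac, Field algebras, {\em Int. Math. Res.
Not.} (2003), 123--159.

\bibitem[BR]{BR} A. Berele and A. Regev, Hook Young diagrams with applications
to combinatorics and to representations of Lie superalgebras, {\em Adv. Math.}
{\bf 64} (1987), 118--175.

\bibitem[B]{B} R. E. Borcherds, Vertex algebras, Kac-Moody algebras, and the
Monster, {\em Proc. Natl. Acad. Sci. USA} {\bf 83} (1986), 3068--3071.

\bibitem[CS]{CS} B. Collins and P. \'Sniady, Integration with respect to the
Haar measure on unitary, orthogonal and symplectic group, {\em Comm. Math.
Phys.} {\bf 264} (2006), 773--795.

\bibitem[D1]{D1} P. Deligne, Cat\'egories tensorielles, {\em Mosc. Math. J.}
{\bf 2} (2002), 227--248.

\bibitem[D2]{D2} P. Deligne, La cat\'egorie des repr\'esentations du groupe
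sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel, in {\em Algebraic
Groups and Homogeneous Spaces}, Tata Inst. Fund. Res., 2007, 209--273.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Regularity of rational vertex
operator algebras, {\em Adv. Math.} {\bf 132} (1997), 148--166.

\bibitem[DR]{DR} S. Doplicher and J. E. Roberts, Why there is a field algebra
with a compact gauge group describing the superselection structure in particle
physics, {\em Comm. Math. Phys.} {\bf 131} (1990), 51--107.

\bibitem[EK]{EK} P. Etingof and D. Kazhdan, Quantization of Lie bialgebras, V,
{\em Selecta Math.} {\bf 6} (2000), 105--130.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic
approaches to vertex operator algebras and modules, {\em Mem. Amer. Math. Soc.}
{\bf 104} (1993).

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, {\em Vertex Operator
Algebras and the Monster}, Academic Press, 1988.

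\bibitem[H1]{H1} Y.-Z. Huang, Cofiniteness conditions, projective covers and
the logarithmic tensor product theory, {\em J. Pure Appl. Algebra} {\bf 213}
(2009), 458--475.

\bibitem[H2]{H2} Y.-Z. Huang, Meromorphic open-string vertex algebras,
{\em J. Math. Phys.} {\bf 54} (2013), 051702.

\bibitem[HK]{HK} Y.-Z. Huang and L. Kong, Open-string vertex algebras, tensor
categories and operads, {\em Comm. Math. Phys.} {\bf 250} (2004), 433--471.

\bibitem[J]{J} A.-A. A. Jucys, Symmetric polynomials and the center of the
symmetric group ring, {\em Rep. Math. Phys.} {\bf 5} (1974), 107--112.

\bibitem[LL]{LL} J. Lepowsky and H. Li, {\em Introduction to Vertex Operator
Algebras and Their Representations}, Birkh\"auser, 2004.

\bibitem[Li1]{Li1} H. Li, Local systems of vertex operators, vertex
superalgebras and modules, {\em J. Pure Appl. Algebra} {\bf 109} (1996),
143--195.

\bibitem[Li2]{Li2} H. Li, Some finiteness properties of regular vertex operator
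algebras, {\em J. Algebra} {\bf 212} (1999), 495--514.

\bibitem[Li3]{Li3} H. Li, Axiomatic $G_1$-vertex algebras, {\em Commun.
Contemp. Math.} {\bf 5} (2003), 281--327. Numbering refers to the arXiv version
of April 2002.

\bibitem[Li4]{Li4} H. Li, Simple vertex operator algebras are nondegenerate,
{\em J. Algebra} {\bf 267} (2003), 199--211.

\bibitem[Li5]{Li5} H. Li, Nonlocal vertex algebras generated by formal vertex
operators, {\em Selecta Math.} {\bf 11} (2005), 349--397.

\bibitem[Me]{Me} W. Meddour, Field algebras associated with non-symmetric
lattices, arXiv:2611.18762.

\bibitem[Mi]{Mi} M. Miyamoto, Modular invariance of vertex operator algebras
satisfying $C_2$-cofiniteness, {\em Duke Math. J.} {\bf 122} (2004), 51--91.

\bibitem[N]{N} W. Nahm, Quasi-rational fusion products, {\em Int. J. Mod.
Phys. B} {\bf 8} (1994), 3693--3702.

\bibitem[P]{P} C. Procesi, A formal inverse to the Cayley-Hamilton theorem,
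{\em J. Algebra} {\bf 107} (1987), 63--74.

\bibitem[Ra]{Ra} Yu. P. Razmyslov, {\em Identities of Algebras and Their
Representations}, Amer. Math. Soc., 1994.

\bibitem[Ro]{Ro} M. Roitman, Combinatorics of free vertex algebras,
{\em J. Algebra} {\bf 255} (2002), 297--323.

\bibitem[S]{S} A. N. Sergeev, The tensor algebra of the identity representation
as a module over the Lie superalgebras $\mathfrak{gl}(n,m)$ and $Q(n)$,
{\em Math. USSR Sb.} {\bf 51} (1985), 419--427.

\bibitem[Z]{Z} K. Zeng, Large $N$ vertex algebras via Deligne category,
arXiv:2503.03004.

\end{thebibliography}
\end{document}
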